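\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\LL{{\mathcal L}}
\newcommand\BB{{\mathcal B}}
\newcommand\KK{{\mathcal K}}
\newcommand\NN{{\mathcal N}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\PP{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Uniqueness of normalized NLS ground states]{Uniqueness of normalized NLS ground states on convex domains with homogeneous Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

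\begin{document}

\begin{abstract}
We study minimizers of the focusing NLS energy with prescribed mass on bounded convex domains of $\R^N$, with Dirichlet conditions. We prove that the minimizer is unique for every mass in two cases: on any convex domain if the power is close to $2$, and for all $L^2$-subcritical and critical powers if the domain is close to a ball. The second case includes regular polygons with many sides, on which uniqueness is known to fail under Neumann conditions. No symmetry or regularity of the domain is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded convex domain. This paper concerns the problem
\begin{equation}\label{eq:NLS}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u&\text{in }\Omega\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
under the constraint $\|u\|_2^2=\mu$, where $2<p\le\overline p:=2+4/N$. The \emph{mass} $\mu>0$ is given and the \emph{frequency} $\lambda$ is unknown. A \emph{normalized}, or \emph{energy}, \emph{ground state} is a minimizer of
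\[
E_p(u):=\frac12\int_\Omega|\nabla u|^2-\frac1p\int_\Omega|u|^p
\qquad\text{on}\qquad\{u\in H^1_0(\Omega):\|u\|_2^2=\mu\}.
\]
Ground states do not change sign, and we always take them positive. By the Gagliardo--Nirenberg inequality they exist if and only if $\mu<\mu_p^*$. Here $\mu_p^*=+\infty$ for $p<\overline p$, while $\mu^*_{\overline p}=\overline\mu$ is the mass of the $L^2$-critical soliton of $\R^N$.

Uniqueness is much less understood. It holds on $\R^N$ up to translations, for $p<\overline p$, by \cite{K}. It holds on balls by the work of Noris, Tavares and Verzini \cite{NTV}, which followed \cite{FM,FSK}. These proofs rely on radial symmetry. In the opposite direction, Dovetta, Serra and Tentarelli \cite{DST25} showed that under Neumann conditions, on every polygon and for every $p$ slightly below $4$, some mass carries two ground states with different frequencies. They also raised the question of what happens under Dirichlet conditions.

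Two facts are needed for a positive answer: uniqueness at fixed frequency, and monotonicity of the mass with respect to the frequency. The first has a long history on convex domains. For $\lambda=0$ and $N=2$ it was proved for least action solutions by Lin \cite{L}, and recently for all positive solutions in \cite{BCDT,CLPZZ}. Dancer \cite{D} proved it for large $\lambda$ on domains with $N$ orthogonal symmetries. Gallo, Mosconi and Squassina \cite{GMS} proved it for $\lambda>0$ and $p$ close to $2$, with a threshold depending on $\lambda$, and asked whether this dependence can be removed for ground states. We know of no published proof of the second fact, over the whole range of frequencies, on a convex domain other than a ball.

Let $r_\Omega$ be the inradius of $\Omega$, and let $\KK_\Lambda$ be the class of bounded convex domains with $\diam\Omega\le\Lambda r_\Omega$. Our main results are the following.

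\begin{theorem}\label{thm:1}
For every $\Lambda$ there exists $p_0=p_0(N,\Lambda)>2$ such that, for every $\Omega\in\KK_\Lambda$, every $p\in(2,p_0)$ and every $\mu>0$, the energy ground state of mass $\mu$ is unique.
\end{theorem}

\begin{theorem}\label{thm:2}
There exists $\delta_0=\delta_0(N)>0$ such that, for every convex domain with $B_1\subset\Omega\subset B_{1+\delta_0}$, every $p\in(2,\overline p]$ and every $\mu\in(0,\mu_p^*)$, the energy ground state of mass $\mu$ is unique.
\end{theorem}

In both cases we prove more. For every $\lambda>-\lambda_1(\Omega)$, problem \eqref{eq:NLS} has exactly one positive least action solution $u_\lambda$, and it is nondegenerate. The map $\lambda\mapsto\|u_\lambda\|_2^2$ is an increasing diffeomorphism onto $(0,\mu_p^*)$, and the $u_\lambda$ are exactly the energy ground states. In particular, the question of \cite{GMS} has a positive answer. By the argument of \cite{CL}, each standing wave $e^{i\lambda t}u_\lambda$ is orbitally stable whenever the Cauchy problem is well posed and conserves mass and energy.

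Theorem \ref{thm:2} applies to all regular polygons with sufficiently many sides. On these polygons, Dirichlet ground states are therefore unique for all $p\le4$, whereas Neumann ground states are not unique for $p$ slightly below $4$. On an arbitrary convex domain we can still treat the regime of nearly critical power and mass.

\begin{theorem}\label{thm:3}
Let $\Omega$ be a bounded convex domain. There exists $\eta>0$ such that the energy ground state is unique whenever $p\in(\overline p-\eta,\overline p]$ and $\mu\in(\overline\mu-\eta,\mu_p^*)$. Moreover, for every $p\in(2,\overline p)$ it is unique for all sufficiently large $\mu$.
\end{theorem}

The difficulty in Theorems \ref{thm:1} and \ref{thm:2} is that the mass is arbitrary. At large frequencies a ground state is a spike far from the boundary \cite{NW}, and translations produce $N$ exponentially small eigenvalues of the linearized operator. At $p=\overline p$, dilations produce a further almost null direction. The sign of the second variation in these directions is decided by exponentially small terms, whose form depends on the shape of $\partial\Omega$. We need this sign uniformly in the domain and as $p\to2$ or $p\to\overline p$.

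We obtain it without computing these terms. A mass preserving perturbation of $u^2$ can be written as $-\dv(u^2\nabla h)$. Proposition \ref{prop:id} expresses the second variation as a form in $D^2h$ alone, plus a boundary integral that is nonnegative on convex domains. Translations correspond to affine functions $h$, so they drop out of this form, and what remains can be studied by compactness. The identity is a Dirichlet version of the Hessian of the Fisher information in Otto's calculus \cite{O}; see \cite{CS,Ko} for related computations, and \cite{CFM} for a similar use of Bochner's formula. To control the form far from the spike, we adapt the convex envelope method of \cite{Ke,ALL}.

We expect uniqueness to hold on every convex domain for all $p\le\overline p$ and all masses, but we do not prove this. Intermediate masses remain open when $p$ is not close to $2$ and $\Omega$ is not close to a ball. The constants $p_0$ and $\delta_0$ come from compactness arguments and are not explicit.

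\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prel} reduces the problem to a property of action ground states and treats two limit problems.
\item Section \ref{sec:id} contains the identity for the second variation.
\item Section \ref{sec:large} deals with large frequencies.
\item Section \ref{sec:bdd} deals with the remaining frequencies.
\item Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:1}--\ref{thm:3}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

Throughout the paper $\eps:=p-2$, functions in $H^1_0$ are extended by zero, and $\perp$ refers to the $L^2$ product. For $\lambda>-\lambda_1(\Omega)$, an \emph{action ground state} is a positive solution of \eqref{eq:NLS} that attains
\begin{equation}\label{eq:S}
S:=\min_{v\in H^1_0(\Omega)\setminus\{0\}}\frac{\int|\nabla v|^2+\lambda\int v^2}{\|v\|_p^2}.
\end{equation}
Equivalently, it minimizes the action on the Nehari manifold.

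\begin{lemma}[{\cite[Theorem 1.3]{DST23}}]\label{lem:EA}
Every energy ground state is an action ground state at its own frequency.
\end{lemma}

Given a positive solution $u$, let $L_u=-\Delta+\lambda-(p-1)u^{p-2}$ and let $Q_u$ be its quadratic form on $H^1_0(\Omega)$. We say that $(\Omega,p,\lambda)$ is \emph{regular} if there is exactly one action ground state $u$ and
\begin{equation}\label{eq:C}
Q_u(\phi)>0\qquad\text{for every nonzero }\phi\perp u.
\end{equation}

\begin{lemma}\label{lem:reg}
\begin{enumerate}[label=(\roman*)]
\item If a positive solution $u$ satisfies \eqref{eq:C}, then $Q_u(\phi)>0$ for every nonzero $\phi\perp u^{p-1}$. In particular $L_u$ is invertible, and $u/\|u\|_p$ is a nondegenerate local minimizer of the quotient in \eqref{eq:S} on the unit sphere of $L^p$.
\item If $(\Omega,p,\lambda)$ is regular for all $\lambda$ in an open interval, then on this interval the mass of the action ground state is a $C^1$ function of $\lambda$ with positive derivative.
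\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_uu=-\eps u^{p-1}$, we have $Q_u(u)<0$. Let $\phi\perp u^{p-1}$ be nonzero and choose $t$ with $\phi+tu\perp u$. Then $0<Q_u(\phi+tu)=Q_u(\phi)+t^2Q_u(u)$. Elements of $\ker L_u$ are orthogonal to $u^{p-1}$, and (i) follows.

In (ii), the ground state depends continuously on $\lambda$ by compactness. It is then $C^1$ in $\lambda$ by the implicit function theorem, and $z=\partial_\lambda u$ solves $L_uz=-u$. Thus $Q_u(z)=-\int uz$, and $z$ is $Q_u$-orthogonal to $u^\perp$. If $\int uz=0$, then \eqref{eq:C} fails. If $\int uz<0$, then $Q_u$ is positive on $\R z\oplus u^\perp=H^1_0$, which is false. Hence $\int uz>0$.
\end{proof}

\begin{proposition}\label{prop:ball}
If $\Omega$ is a ball, then $(\Omega,p,\lambda)$ is regular for all $p\in(2,\overline p]$ and $\lambda>-\lambda_1(\Omega)$.
\end{proposition}

\begin{proof}
On a ball the positive solution is unique and nondegenerate, and its mass has positive derivative along the branch of solutions; see \cite[Section 5]{NTV} and the references there. Hence $Q_u(\partial_\lambda u)<0$. As a minimizer of \eqref{eq:S}, $u$ has Morse index one. So $Q_u$ is positive on the $Q_u$-orthogonal complement of $\partial_\lambda u$, which is $u^\perp$.
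\end{proof}

The second limit problem is logarithmic. We do not claim the next lemma as new (see \cite{Log} for positive solutions of this equation on convex domains), and we derive it from published results.

\begin{lemma}\label{lem:log}
Let $\Omega$ be bounded and convex, and let $s>0$. The functional
\[
I(v)=\int|\nabla v|^2-s\int v^2\log|v|
\]
has exactly one nonnegative minimizer $v$ on $\{v\in H^1_0(\Omega):\|v\|_2=1\}$. It is positive and, with $\kappa=I(v)$,
\[
\int|\nabla\phi|^2-\int(\kappa+s\log v+s)\phi^2>0\qquad\text{for every nonzero }\phi\perp v.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{GMS} and scaling, there is a positive log-concave solution $v\in H^1_0(\Omega)$ of $-\Delta v=\kappa v+sv\log v$ with $\|v\|_2=1$, for some $\kappa$. Put $w=-\log v$ and let $k\ge0$ be the largest number with $D^2w\ge kI$. Then $v$ is the first Dirichlet eigenfunction of $-\Delta+sw$.

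We use the following consequence of \cite[Theorem 1.5]{AC}. If $D^2W\ge2b^2I$ on a smooth strictly convex domain of diameter at most $d$, then the first Dirichlet eigenfunction $\varphi$ of $-\Delta+W$ satisfies $D^2(-\log\varphi)\ge e(b,d)I$. Here $e(b,d)$ is the first Dirichlet eigenvalue of $-\partial_z^2+b^2z^2$ on $(-d/2,d/2)$, so that $e(b,d)>b$. Applying this with $W=sw$ on an exhaustion of $\Omega$, we get $k>\sqrt{sk/2}$. Thus $k>s/2$.

By the Bakry--\'Emery criterion \cite{BGL},
\[
\int v^2g^2\log g^2\le\frac1k\int v^2|\nabla g|^2\ \text{ if }\int v^2g^2=1,
\qquad
2k\int v^2g^2\le\int v^2|\nabla g|^2\ \text{ if }\int v^2g=0 .
\]
For $\phi=vg$ with compact support, $\int|\nabla\phi|^2-\int(\kappa+s\log v)\phi^2=\int v^2|\nabla g|^2$. By approximation, the inequality $\ge$ holds for all $\phi\in H^1_0$. Since $2k>s$, this gives the last claim. In the same way, $I(\phi)-I(v)\ge(1-\frac s{2k})\int v^2|\nabla g|^2$ when $\|\phi\|_2=1$, which gives the first.
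\end{proof}

\section{The second variation on convex domains}\label{sec:id}

For $\eps\in[0,4/N]$ and $t>0$, set
\[
\ell(t):=\frac{t^\eps-1}{\eps}\quad(\ell(t):=\log t\ \text{ if }\eps=0),\qquad f(t):=t\,\ell(t).
\]
Note that $\ell(t)$ is nondecreasing in $\eps$ and that $f'(t)=\ell(t)+t^\eps$. If $\lambda>0$, the substitution $u(x)\to\lambda^{1/\eps}u(\sqrt{\eps\lambda}\,x)$ turns \eqref{eq:NLS}, for positive solutions, into
\begin{equation}\label{eq:R}
-\Delta u=f(u)\ \text{ in }K:=\sqrt{\eps\lambda}\,\Omega,\qquad u=0\ \text{ on }\partial K.
\end{equation}
In this section and the next we work with \eqref{eq:R}, so that $Q_u(\phi)=\int|\nabla\phi|^2-f'(u)\phi^2$.

For a positive solution $u$ we write
\[
w:=-\log u,\qquad y:=\nabla w,\qquad H:=D^2w,\qquad \LL:=-\Delta+2y\cdot\nabla .
\]
Thus $\LL=-\dv_u\nabla$, where $\dv_uY:=u^{-2}\dv(u^2Y)$. The equation reads $\Delta w=|y|^2+\ell(u)$. Differentiating it twice gives
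\begin{equation}\label{eq:H}
\LL H+2H^2=u^\eps\,(H-\eps\,y\otimes y).
\end{equation}
For a field $A$ of symmetric matrices, define
\[
\BB(A):=\int u^2\Big(|\nabla A|^2+6\tr(HA^2)\Big)-\frac1p\int u^p\Big(2|A|^2+\eps(\tr A)^2\Big).
\]

\begin{proposition}\label{prop:id}
Let $\eps>0$, let $K$ be a smooth bounded domain, and let $u$ be a positive solution of \eqref{eq:R}. For every $\phi\in C_c^\infty(K)$ with $\phi\perp u$ there is $h\in C^2(\overline K)\cap C^\infty(K)$ such that $\phi=u\LL h$, $uD^3h$ is bounded and $\partial_\nu h=0$ on $\partial K$. Moreover,
\begin{equation}\label{eq:id}
Q_u(\phi)=\BB(D^2h)+2\int_{\partial K}u_\nu^2\,\mathrm{II}(\nabla h,\nabla h),
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $\partial K$, nonnegative if $K$ is convex.

For positive solutions on $\R^N$, $\eps\ge0$ and $h\in C_c^\infty(\R^N)$, one has $Q_u(u\LL h)=\BB(D^2h)$.
\end{proposition}

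\begin{proof}
By Schauder theory $u\in C^{3,\theta}(\overline K)$ for some $\theta>0$, and $u_\nu<0$ by Hopf's lemma. The Dirichlet kernel of $-\Delta-\ell(u)$ is $\R u$, so there is $k\in C^{2,\theta}(\overline K)$ with $(-\Delta-\ell(u))k=\phi$ and $k=0$ on $\partial K$. Then $h:=k/u\in C^{1,\theta}(\overline K)$ satisfies $u\LL h=\phi$. Since $u^\eps k=u^{1+\eps}h\in C^{1,\theta}(\overline K)$, we get $k\in C^{3,\theta}(\overline K)$. Hence $h\in C^{2,\theta}(\overline K)$ and $uD^3h$ is bounded.

Put $\xi=\nabla h$, $A=D^2h$ and $\psi=\LL h$. The equation for $h$ gives
\begin{equation}\label{eq:tang}
\xi\cdot\nabla u=-\tfrac12(\phi+u\tr A)=O(u).
\end{equation}
In particular $\xi$ is tangent to $\partial K$. Also
\[
Q_u(\phi)=\int u^2|\nabla\psi|^2-\int u^p\psi^2,\qquad \nabla\psi=\LL\xi+2H\xi .
\]

Summing over repeated indices, we have the pointwise identities
\begin{align*}
|\LL\xi|^2&=|\nabla A|^2+2\tr(HA^2)-\dv_u\big(D^2\xi_i\nabla\xi_i+(\LL\xi_i)\nabla\xi_i\big),\\
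4\,\LL\xi\cdot H\xi&=4\tr(HA^2)+2\,\xi\cdot(\LL H)\xi+\dv_u\big(2\,\xi_i\xi_j\nabla H_{ij}-4AH\xi\big).
\end{align*}
The first is Bochner's formula for the components of $\xi$. The second follows by expanding the divergence, since the terms $\partial_kH_{ij}\xi_iA_{jk}$ cancel.

We add these identities and $4|H\xi|^2$, multiply by $u^2$, integrate over $\{u>t\}$ and let $t\to0$. We have $H=u^{-2}\nabla u\otimes\nabla u-u^{-1}D^2u$. By \eqref{eq:tang}, the quantities $D^2\xi_i$, $\LL\xi_i$ and $H\xi$ are $O(1/u)$, so the fluxes containing them tend to zero. Again by \eqref{eq:tang},
\[
u^2\xi_i\xi_j\nabla H_{ij}=(\xi\cdot D^2u\,\xi)\nabla u+O(u),
\]
and $\xi\cdot D^2u\,\xi=u_\nu\,\mathrm{II}(\xi,\xi)$ on $\partial K$. Using \eqref{eq:H} we obtain
\begin{multline}\label{eq:half}
Q_u(\phi)=\int u^2\big(|\nabla A|^2+6\tr(HA^2)\big)+2\int_{\partial K}u_\nu^2\,\mathrm{II}(\xi,\xi)\\
+\int u^p\big(2\,\xi\cdot H\xi-2\eps(y\cdot\xi)^2-\psi^2\big).
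\end{multline}

Let $a=\tr A$ and $b=y\cdot\xi$, so that $\psi=2b-a$. Bochner's formula for $h$ with the weight $u^p=e^{-pw}$ has no boundary term, and it gives
\[
p\int u^p\,\xi\cdot H\xi=\int u^p\big((pb-a)^2-|A|^2\big).
\]
Since $\frac2p(pb-a)^2-2\eps b^2-(2b-a)^2=-\frac\eps pa^2$, the last integral in \eqref{eq:half} equals $-\frac1p\int u^p(2|A|^2+\eps a^2)$. This proves \eqref{eq:id}. The computation on $\R^N$ is the same.
\end{proof}

\begin{remark}\label{rem:T}
The tensor $T:=u^2H-\frac1pu^pI$ is divergence free, because $\dv(u^2H)=u^2\nabla\ell(u)=\nabla(u^p/p)$. On $\partial K$ it equals $u_\nu^2\,\nu\otimes\nu$. Hence
\begin{equation}\label{eq:T}
\int_KT:D\xi=\int_{\partial K}u_\nu^2\;\xi\cdot\nu\qquad\text{for all }\xi\in C^1(\overline K;\R^N).
\end{equation}
In terms of $T$,
\begin{equation}\label{eq:BT}
\BB(A)=\int u^2|\nabla A|^2+6\int\tr(TA^2)+\frac1p\int u^p\big(4|A|^2-\eps(\tr A)^2\big).
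\end{equation}
The last integrand is nonnegative for all $A$ precisely when $p\le\overline p$. This is where the $L^2$-critical exponent enters.
\end{remark}

\section{Action ground states at large frequencies}\label{sec:large}

This section is devoted to the following result. Its uniformity in $p$, at both ends of the range, is essential.

\begin{proposition}\label{prop:large}
For every $\Lambda$ there exists $R=R(N,\Lambda)$ such that $(\Omega,p,\lambda)$ is regular whenever $\Omega\in\KK_\Lambda$, $p\in(2,\overline p]$ and $(p-2)\lambda\,r_\Omega^2\ge R^2$.
\end{proposition}

For $v\ne0$, set $m(v)=\int|v|^p$, $\NN(v)=\int|\nabla v|^2-\int v^2\ell(|v|)$ and
\[
\Phi_\eps(v):=\frac{m(v)}{2p}\Big(1+\eps\frac{\NN(v)}{m(v)}\Big)^{p/\eps},\qquad \Phi_0(v):=\frac{m(v)}4e^{2\NN(v)/m(v)}.
\]
This is the maximum of the action of \eqref{eq:R} on the ray through $v$. For $\eps>0$ it is an increasing function of the rescaled quotient \eqref{eq:S}. At a solution, $\Phi_\eps(u)=\frac1{2p}\int u^p$. Let $c_\eps>0$ be the infimum of $\Phi_\eps$ on $\R^N$.

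We recall three classical facts. For $\eps>0$ see \cite{K,W}. For $\eps=0$ they follow from the equality cases in the logarithmic Sobolev inequality \cite{C} and in the Gaussian Poincar\'e inequality, and the solution is $U=e^{N/2-|x|^2/4}$.
\begin{enumerate}[label=(F\arabic*)]
\item The level $c_\eps$ is attained exactly by the multiples of the translates of a positive, radially decreasing solution $U=U_\eps$ on $\R^N$.
\item On $\{\phi\perp U^{p-1}\}$ the form $Q_U$ is nonnegative, and it vanishes only on the span of $\partial_1U,\dots,\partial_NU$.
\item For $u=U$ the matrix $H$ is bounded. For every $\alpha>0$, the matrix $H+\alpha\,y\otimes y$ is positive definite for large $|x|$. Indeed $w'(r)>0$ and, if $\eps>0$, then $w'\to\eps^{-1/2}$ and $w''\to0$ as $r\to\infty$.
\end{enumerate}

\subsection{Concentration and convexity of the tails}

We call \emph{spike sequence} a sequence of positive solutions $u_n$ of \eqref{eq:R}, on bounded convex domains $K_n$ and with $\eps_n\in(0,4/N]$, such that
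\[
\eps_n\to\eps\in[0,4/N],\qquad \Phi_{\eps_n}(u_n)\le c_{\eps_n}+o(1),\qquad u_n(0)=\max u_n.
\]
Objects attached to $u_n$ carry the index $n$. Constants may depend on the sequence, but not on $n$.

\begin{lemma}\label{lem:comp}
For a spike sequence, $\dist(0,\partial K_n)\to\infty$, $u_n\to U_\eps$ in $C^2_{loc}(\R^N)$, and $u_n\le Ce^{-\gamma|x|}$ for some $\gamma>0$. Moreover, $c_\eps$ is continuous on $[0,4/N]$.
\end{lemma}

\begin{proof}
Testing with cut-offs of $U_\eps$ gives $\limsup c_{\eps_n}\le c_\eps$, so $\int u_n^{p_n}$ is bounded. Distinguishing the cases $\eps_n\le2/N$ and $\eps_n>2/N$, one sees that $\ell_n(t)^{1+N/2}\le Ct^{p_n}$ for $t\ge1$. Since $-\Delta u_n\le f_n(u_n)$ in $\R^N$, the local bound for subsolutions \cite[Theorem 8.17]{GT} yields
\begin{equation}\label{eq:loc}
\sup_{B_1(x)}u_n\le C\|u_n\|_{L^2(B_2(x))}\qquad\text{for all }x\in\R^N.
\end{equation}
So $u_n$ is bounded in $L^\infty$. Put $\gamma^2:=(1-2^{-4/N})N/4$, so that $\ell_n(t)\le-\gamma^2$ for $t\le1/2$. Then $\NN_n(u_n)=0$ shows that $u_n$ is bounded in $H^1$.

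Let $u$ be a weak limit of a subsequence. It is nonzero, by \eqref{eq:loc} and $u_n(0)\ge1$. It satisfies $-\Delta u\le f(u)$, and testing with $u$ times a cut-off gives $\NN(u)\le0$. Therefore
\[
c_\eps\le\Phi_\eps(u)\le\frac1{2p}\int u^p\le\liminf\frac1{2p_n}\int u_n^{p_n}\le\limsup c_{\eps_n}\le c_\eps .
\]
Equality holds throughout, so $u$ is a translate of $U_\eps$ and $u_n^{p_n}\to u^p$ in $L^1$.

If $\dist(0,\partial K_n)$ were bounded along a subsequence, $u$ would vanish on a half-space, which is false. Interior estimates now give $C^2_{loc}$ convergence, and $u=U_\eps$ because its maximum is at $0$. By \eqref{eq:loc}, $u_n\le1/2$ outside a fixed ball, and comparison with $Ce^{-\gamma|x|}$ gives the decay.

Finally, spike sequences exist for any sequence $\eps_n\to\eps$: take ground states on sufficiently large balls. The chain of inequalities above then gives $c_{\eps_n}\to c_\eps$.
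\end{proof}

\begin{lemma}\label{lem:tail}
For a spike sequence and $\alpha\in(0,1)$, there is $R_0$ such that, for large $n$,
\[
H_n+\alpha\,y_n\otimes y_n\ge0\qquad\text{in }K_n\setminus B_{R_0}.
\]
\end{lemma}

\begin{proof}
We drop the index $n$, and write $U$ for the limit. The claim is that $v:=u^{-\alpha}$ has nonnegative Hessian outside $B_{R_0}$. With $\theta=\eps/\alpha$, this function solves
\begin{equation}\label{eq:v}
\Delta v=\frac{1+\alpha}{\alpha}\,\frac{|\nabla v|^2}v-k(v),\qquad k(t):=\frac{t-t^{1-\theta}}{\theta}.
\end{equation}
The function $t^2k(t)$ is convex for $t\ge e$, because there $6t^\theta\ge6+3\theta^2\ge(3-\theta)(2-\theta)$. Also, $f$ is strictly decreasing on $(0,1/e]$.

By (F3) we can fix $M\ge e$ such that $U^{-\alpha}$ has positive definite Hessian on $\{U^{-\alpha}\ge M-1\}$. Let $V=\max\{v,M\}$. By Lemma \ref{lem:comp}, the set $\{v\le M\}$ lies in a fixed ball $B_{R_0}$, and $V$ is convex on any given ball once $n$ is large. It suffices to show that $V$ is convex in $K$ for large $n$.

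Let $\overline V$ be the convex envelope of $V$ in $K$. Both functions tend to $+\infty$ at $\partial K$. If they differ, then $\overline V^{-1/\alpha}-V^{-1/\alpha}$ has a positive maximum at some $x\in K$. Write $x=\sum t_ix_i$ with $t_i>0$, $\sum t_i=1$ and $\overline V(x)=\sum t_iV(x_i)$. An affine function, with slope $\zeta$, touches $V$ from below at all the points $x_i$.

We claim that $V(x_i)>M$ for every $i$. Otherwise one of these points lies in $B_{R_0}$, and so $|\zeta|\le C$. Since $V\ge ce^{\alpha\gamma|x|}$, all the $x_i$ then lie in a ball independent of $n$. For large $n$, $V$ is convex on that ball. This gives $V(x)\le\overline V(x)$, a contradiction.

Thus $V=v$ near $x$ and near each $x_i$, and $\nabla v(x_i)=\zeta$. Put $s_i=v(x_i)/\overline V(x)$, so that $\sum t_is_i=1$, and define
\[
W(x+z):=\sum t_i\,v(x_i+s_iz).
\]
Then $W\ge\overline V$ near $x$, with equality at $x$, and $\nabla W(x)=\zeta$. By \eqref{eq:v} and the convexity of $t^2k(t)$, at the point $x$ we have
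\[
\Delta W=\frac{1+\alpha}\alpha\frac{|\zeta|^2}W-\frac{\sum t_iv(x_i)^2k(v(x_i))}{W^2}\le\frac{1+\alpha}\alpha\frac{|\nabla W|^2}W-k(W).
\]
This means that $\widehat u:=W^{-1/\alpha}$ satisfies $-\Delta\widehat u\le f(\widehat u)$ at $x$. But $\widehat u-u$ has a positive local maximum at $x$, and $\widehat u(x)\le1/e$. Hence $0\le f(\widehat u(x))-f(u(x))<0$, which is absurd.
\end{proof}

\subsection{Positivity of the second variation}

Consider a spike sequence on smooth domains, and drop the index $n$ when possible. Set
\[
\omega:=1+|y|^2+|\ell(u)|,\qquad \|A\|^2:=\int u^2\big(|\nabla A|^2+\omega|A|^2\big).
\]
If $g$ is bounded and smooth in $K$ and $u\nabla g$ is bounded, an integration by parts gives
\begin{equation}\label{eq:hid}
\int u^2|\nabla g|^2=\int u^2\Big|\nabla g-\frac12gy\Big|^2+\int u^2\Big(\frac14|y|^2-\frac12\ell(u)\Big)g^2 .
\end{equation}
Take $R_0$ from Lemma \ref{lem:tail} with $\alpha=1/48$, and enlarge it so that $w\ge12$ outside $B_{R_0}$. There we have $-\ell(u)\ge\gamma^2$ and $-\ell(u)\ge wu^\eps\ge12u^\eps$. In particular, for large $n$,
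\begin{equation}\label{eq:hardy}
\int u^2\omega g^2\le C\int u^2|\nabla g|^2+C\int_{B_{R_0}}g^2 .
\end{equation}
By truncation, \eqref{eq:hid} and \eqref{eq:hardy} also hold for $u=U$ and every $g\in H^1_{loc}(\R^N)$ with $U\nabla g\in L^2$.

\begin{lemma}\label{lem:coer}
There is $c>0$ such that, for large $n$, the inequality $\BB(A)\ge c\|A\|^2$ holds for every $A=D^2h$ with $h\in C^2(\overline K)\cap C^\infty(K)$, $uD^3h$ bounded and $\int u^p\tr A=0$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:hid} to the entries of $A$, we write
\begin{equation}\label{eq:Bq}
\BB(A)=\int u^2\Big|\nabla A-\frac12y\otimes A\Big|^2+\int u^2q(x,A),
\end{equation}
where $q$ is a quadratic form in $A$ whose coefficients converge locally uniformly as $n\to\infty$. Outside $B_{R_0}$ we have $6\tr(HA^2)\ge-\frac18|y|^2|A|^2$, by Lemma \ref{lem:tail}. Since $(2+\eps N)/p\le3$, it follows that
\[
q(x,A)\ge\Big(\frac18|y|^2+\frac14|\ell(u)|\Big)|A|^2\ge c\,\omega|A|^2\qquad\text{outside }B_{R_0}.
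\]
Hence $\BB(A)\ge c\|A\|^2-C\int_{B_{R_0}}|A|^2$.

Suppose the lemma fails. Along a subsequence there are admissible fields $A_n$ with $\|A_n\|=1$ and $\BB(A_n)\le o(1)$. A further subsequence converges weakly in $H^1_{loc}(\R^N)$ to some $A=D^2h$, which is nonzero by the last inequality. From now on let $u=U$. We have $\|A\|\le1$, and $\BB(A)\le0$ by \eqref{eq:Bq} and Fatou's lemma. The uniform decay in Lemma \ref{lem:comp} gives $\int U^p\tr A=0$.

By \eqref{eq:hardy}, $\int U^2\omega(h^2+|\nabla h|^2)<\infty$. Cutting off and mollifying $h$, we find $h_j\in C_c^\infty$ with $\|D^2h_j-A\|\to0$ and $U\LL h_j\to\phi:=U\LL h$ in $L^2$. Since $H$ is bounded, $\BB$ is continuous for $\|\cdot\|$. Proposition \ref{prop:id} and lower semicontinuity then give $Q_U(\phi)\le\BB(A)\le0$. Moreover,
\[
\int U^{p-1}\phi=\int U^p(2y\cdot\nabla h-\Delta h)=-\frac\eps p\int U^p\tr A=0.
\]
By (F2), $\phi=-2b\cdot\nabla U$ for some $b\in\R^N$; that is, $\LL(h-b\cdot x)=0$. Testing with $h-b\cdot x$ times a cut-off shows that this function is constant. So $A=0$, a contradiction.
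\end{proof}

It remains to treat the direction $A=I$, which corresponds to dilations. For a positive solution $u$, let
\[
\ZZ_u:=\operatorname{span}\{u,\ \partial_1u,\dots,\partial_Nu,\ x\cdot\nabla u\}\subset L^2(K).
\]

\begin{lemma}\label{lem:dist}
For every $\Lambda$ there are $\delta,C>0$ with the following property. Let $\eps\in(0,4/N]$, let $K\in\KK_\Lambda$ be smooth, and let $u$ be a positive solution of \eqref{eq:R} with $\Phi_\eps(u)\le c_\eps+\delta$. Then
\[
\dist_{L^2}(\phi,\ZZ_u)^2\le C\,Q_u(\phi)\qquad\text{for all }\phi\in H^1_0(K),\ \phi\perp u.
\]
\end{lemma}

\begin{proof}
Arguing by contradiction, it is enough to prove the inequality for large $n$ along any spike sequence on smooth domains in $\KK_\Lambda$, with $C$ independent of $n$. By density we may take $\phi\in C_c^\infty(K)$. Let $h$ be as in Proposition \ref{prop:id}, and write
\[
\nabla h=b+\tau x+\xi_1,\qquad A_1:=D\xi_1=D^2h-\tau I .
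\]
We choose $\tau\in\R$ so that $\int u^p\tr A_1=0$, and $b\in\R^N$ so that $\xi_1$ has zero mean on $B_{R_0}$. By \eqref{eq:hardy} and Poincar\'e's inequality on $B_{R_0}$,
\begin{equation}\label{eq:xi1}
\int u^2\omega|\xi_1|^2\le C\|A_1\|^2 .
\end{equation}

Put $\PP:=\int_{\partial K}u_\nu^2\,x\cdot\nu>0$. Since $\partial_\nu h=0$, formula \eqref{eq:T} gives $\int T:D^2h=0$ and $\int\tr T=\PP$. Therefore
\begin{equation}\label{eq:flux}
\int_{\partial K}u_\nu^2\,\xi_1\cdot\nu=\int T:A_1=-\tau\PP .
\end{equation}
Expanding \eqref{eq:BT}, and using the convexity of $K$ and $\eps N\le4$, we find
\begin{equation}\label{eq:split}
Q_u(\phi)\ge\BB(D^2h)=\BB(A_1)-6\tau^2\PP+\frac{N(4-\eps N)}p\,\tau^2\int u^p\ \ge\ c\|A_1\|^2-6\tau^2\PP .
\end{equation}
The last step is Lemma \ref{lem:coer}.

To estimate $\tau^2\PP$, let $F(t)=\int_0^tf=\frac1pt^2\ell(t)-\frac1{2p}t^2$ and
\[
\Theta:=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2-F(u)\Big)I .
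\]
Then $\dv\Theta=0$, $|\Theta|\le Cu^2\omega$, and $\Theta\nu=\frac12u_\nu^2\nu$ on $\partial K$. Let $x_c$ be the centre of a largest ball in $K$, and put $X=(x-x_c)/\diam K$. We have $|X|+|DX|\le C$ in $K$ and $X\cdot\nu\ge1/\Lambda$ on $\partial K$. Hence, by \eqref{eq:xi1},
\[
\frac1{2\Lambda}\int_{\partial K}u_\nu^2|\xi_1|^2\le\int_K\Theta:D\big(|\xi_1|^2X\big)\le C\|A_1\|^2 .
\]
On $\partial K$ we also have $x\cdot\nu\ge d_n:=\dist(0,\partial K)$, so that $\int_{\partial K}u_\nu^2\le\PP/d_n$. The Cauchy--Schwarz inequality in \eqref{eq:flux} now gives
\[
\tau^2\PP\le\frac C{d_n}\|A_1\|^2 .
\]
Since $d_n\to\infty$, \eqref{eq:split} yields $Q_u(\phi)\ge\frac c2\|A_1\|^2$ for large $n$. Finally,
\[
\phi+N\tau u+2(b+\tau x)\cdot\nabla u=-u\tr A_1-2\,\xi_1\cdot\nabla u,
\]
and the right-hand side has $L^2$ norm at most $C\|A_1\|$, by \eqref{eq:xi1}.
\end{proof}

\begin{lemma}\label{lem:Z}
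Let $\eps>0$, let $K$ be bounded and convex, and let $u$ be a positive solution of \eqref{eq:R}. If $(b+\tau x)\cdot\nabla u\in H^1_0(K)$, then $b=0$ and $\tau=0$. In particular, the generators of $\ZZ_u$ are linearly independent and $\ZZ_u\cap H^1_0(K)=\R u$.
\end{lemma}

\begin{proof}
Let $X=b+\tau x$ and $g=X\cdot\nabla u$. Then $-\Delta g=f'(u)g+2\tau f(u)$, with bounded coefficients. As $K$ is convex, $g$ is continuous on $\overline K$ and vanishes on $\partial K$.

By Alexandrov's theorem, almost every $z\in\partial K$ is touched by an interior ball. If $X\cdot\nu\ne0$ at such a point, the integral curve of $X$ through $z$ enters this ball transversally. Along it, $u(x)=o(|x-z|)$, which contradicts Hopf's lemma. Thus $X\cdot\nu=0$ almost everywhere on $\partial K$. The divergence theorem applied to $X$ gives $\tau=0$. Applied to $(b\cdot x)b$, it then gives $b=0$.
\end{proof}

\subsection{Uniqueness}

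\begin{lemma}\label{lem:uniq}
For every $\Lambda$ there is $\delta'>0$ such that, if $\eps\in(0,4/N]$ and $K\in\KK_\Lambda$ is smooth, then \eqref{eq:R} has at most one positive solution with $\Phi_\eps\le c_\eps+\delta'$.
\end{lemma}

\begin{proof}
Take $\delta<\min_\eps c_\eps$ as in Lemma \ref{lem:dist}, and regard $\Phi_\eps$ as a functional on $\{v\in H^1_0(K):\|v\|_p=1\}$. It satisfies the Palais--Smale condition. Sign-changing critical points have level at least $2c_\eps$. By Lemmas \ref{lem:dist}, \ref{lem:Z} and \ref{lem:reg}(i), every critical point of level at most $c_\eps+\delta$ is therefore a nondegenerate local minimizer. By Morse theory \cite{Ch}, no two of them can be joined by a path in $\{\Phi_\eps<c_\eps+\delta\}$.

If the lemma fails, there are distinct solutions $u_n,\widetilde u_n$ on the same smooth $K_n\in\KK_\Lambda$ which become spike sequences when centred at their maximum points $x_n,\widetilde x_n$. Let $\chi\ge0$ be a compactly supported cut-off of $U_\eps$, and consider
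\[
u_{n,t}:=\big((1-t)u_n^2+t\,\chi(\cdot-x_n)^2\big)^{1/2},\qquad t\in[0,1].
\]
We have $|\nabla u_{n,t}|^2\le(1-t)|\nabla u_n|^2+t|\nabla\chi(\cdot-x_n)|^2$. By Lemma \ref{lem:comp} and dominated convergence,
\[
\int|\nabla u_n|^2=\int u_n^2\ell_n(u_n)\to\int|\nabla U_\eps|^2,
\]
and the other integrals in $\Phi_{\eps_n}(u_{n,t})$ converge uniformly in $t$. So, if the cut-off is wide enough, $\Phi_{\eps_n}(u_{n,t})<c_{\eps_n}+\delta$ for all $t$ and all large $n$.

The same construction joins $\widetilde u_n$ to $\chi(\cdot-\widetilde x_n)$. By convexity of $K_n$, the translates of $\chi$ along the segment $[x_n,\widetilde x_n]$ are supported in $K_n$. After normalization in $L^{p_n}$, these three paths join $u_n$ to $\widetilde u_n$ below the level $c_{\eps_n}+\delta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Take $\delta'\le\delta$ from Lemmas \ref{lem:dist} and \ref{lem:uniq} for the class $\KK_{2\Lambda}$. Both $c_\eps$ and $\Phi_\eps(\chi)$, for fixed $\chi\in C_c^\infty$, are continuous on $[0,4/N]$. So there is $R$ such that, for every $\eps$, the infimum of $\Phi_\eps$ on $H^1_0(B_R)$ is less than $c_\eps+\delta'$.

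Let $K\in\KK_\Lambda$ have inradius at least $R$, and fix $\eps>0$. Exhaust $K$ by smooth convex domains $K_j\in\KK_{2\Lambda}$. For large $j$, the ground state $u_j$ of $K_j$ is the only positive solution on $K_j$ of level at most $c_\eps+\delta'$. Along a subsequence, $u_j$ converges in $H^1$ to a ground state $u$ of $K$.

Any $\phi\in H^1_0(K)$ with $\phi\perp u$ is the limit in $H^1$ of functions $\phi_j\in H^1_0(K_j)$ with $\phi_j\perp u_j$. The generators of $\ZZ_{u_j}$ converge in $L^2$ to those of $\ZZ_u$, which are independent. Hence Lemma \ref{lem:dist} passes to the limit, and $\dist(\phi,\ZZ_u)^2\le CQ_u(\phi)$. By Lemma \ref{lem:Z}, $u$ satisfies \eqref{eq:C}.

In particular, $v=u/\|u\|_p$ is isolated in the compact set of positive normalized minimizers. Suppose there is another one, $\widetilde v$. Choose $\varrho\in(0,\|\widetilde v-v\|_p)$ such that no minimizer lies at $L^p$ distance $\varrho$ from $v$. By compactness, the infimum of $\Phi_\eps$ over the nonnegative normalized functions at distance $\varrho$ from $v$ is strictly larger than $\Phi_\eps(v)$. Now minimize $\Phi_\eps$ over
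\[
\{z\in H^1_0(K_j):\ z\ge0,\ \|z\|_p=1,\ \|z-v\|_p\ge\varrho\}.
\]
The minimum is attained, and it tends to $\Phi_\eps(\widetilde v)=\Phi_\eps(v)$ as $j\to\infty$. So for large $j$ the minimizer is at distance larger than $\varrho$ from $v$. Since $\Phi_\eps(|z|)=\Phi_\eps(z)$, it is a critical point. This gives a second positive solution on $K_j$ of level less than $c_\eps+\delta'$, which is impossible.
\end{proof}

\section{Action ground states at bounded rescaled frequencies}\label{sec:bdd}

We return to the original problem \eqref{eq:NLS}.

\begin{proposition}\label{prop:bdd}
Let $\Omega_n$ be convex domains converging in the Hausdorff sense to a bounded convex domain $\Omega$. Let $p_n\in(2,\overline p]$ converge to $p$, and let $\lambda_n>-\lambda_1(\Omega_n)$ satisfy $\sup_n(p_n-2)\lambda_n<\infty$. If $p=2$, or if $\Omega$ is a ball, then $(\Omega_n,p_n,\lambda_n)$ is regular for large $n$.
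\end{proposition}

\begin{proof}
We pass to subsequences freely. Let $S_n$ be given by \eqref{eq:S}, and put $s_n=\eps_nS_n$ and $\kappa_n=S_n-\lambda_n$. A fixed test function shows that $s_n$ is bounded, so $s_n\to s\ge0$. After normalization in $L^2$, the action ground states are the nonnegative minimizers of
\[
I_n(v)=\int|\nabla v|^2-s_n\frac{\|v\|_{p_n}^2-1}{\eps_n},\qquad v\in H^1_0(\Omega_n),\quad\|v\|_2=1,
\]
and the minimum is $\kappa_n$.

By the H\"older and Gagliardo--Nirenberg inequalities, $\|v\|_{p_n}^2\le(C\|\nabla v\|_2^2)^{N\eps_n/(2p_n)}$. The exponent is at most $2/\overline p<1$ and is $O(\eps_n)$, so the functionals $I_n$ are uniformly coercive. Weak limits of functions in $H^1_0(\Omega_n)$ belong to $H^1_0(\Omega)$, and each function in $C_c^\infty(\Omega)$ is supported in $\Omega_n$ for large $n$. Hence $\kappa_n\to\kappa$, and minimizers converge to a minimizer of the limit functional, whose minimum is $\kappa$. For $p=2$ the limit functional is that of Lemma \ref{lem:log}.

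The nonnegative minimizer of the limit problem is unique. This is clear if $s=0$. If $s>0$, it follows from Lemma \ref{lem:log} when $p=2$, and from Proposition \ref{prop:ball} when $p>2$.

Now normalize in $L^{p_n}$ instead. Every normalized ground state solves
\[
-\Delta v_n=\kappa_nv_n+s_nf_n(v_n),
\]
and every sequence of them converges, weakly in $H^1$ and almost everywhere, to the same function $v$. The limit form
\[
Q(\phi)=\int|\nabla\phi|^2-\int\big(\kappa+sf'(v)\big)\phi^2
\]
is positive for nonzero $\phi\perp v$ and for nonzero $\phi\perp v^{p-1}$. For $s=0$ this holds because $\lambda_1(\Omega)$ is simple. For $s>0$ it follows from Lemma \ref{lem:log}, or from Proposition \ref{prop:ball} and Lemma \ref{lem:reg}(i).

Suppose regularity fails along a subsequence. If \eqref{eq:C} fails, let $\phi_n\perp v_n$ violate it. If there are two normalized ground states $v_n\ne\widetilde v_n$, let $\phi_n$ be a multiple of their difference. In both cases we may assume
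\[
\|\phi_n\|_2=1,\qquad\int|\nabla\phi_n|^2\le\int V_n\phi_n^2,
\]
where $V_n\to\kappa+sf'(v)$ almost everywhere in $\Omega$. Since $f_n'(t)\le C(1+t^{4/N})$, the positive part of $V_n$ is bounded in $L^r$ for some $r>N/2$.

It follows that $\phi_n$ is bounded in $H^1$. By compactness and Fatou's lemma, its weak limit $\phi$ satisfies $\|\phi\|_2=1$ and $Q(\phi)\le0$. In the first case $\phi\perp v$. In the second case $\int(v_n^{p_n}-\widetilde v_n^{p_n})=0$ gives $\phi\perp v^{p-1}$. Both are impossible.
\end{proof}

\section{Proof of Theorems \ref{thm:1}--\ref{thm:3}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Proposition \ref{prop:large} and Lemmas \ref{lem:EA} and \ref{lem:reg}(ii), two energy ground states with the same mass coincide if both frequencies exceed $R^2/((p-2)r_\Omega^2)$. It remains to show that the frequency diverges in the two regimes of the theorem.

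Action ground states are bounded in $H^1$ as long as $\lambda$ is bounded and $p$ stays away from $2$. For fixed $p<\overline p$, the frequency therefore tends to infinity with the mass.

Next, let $u_n$ be energy ground states with $p_n\to\overline p$, $\liminf\mu_n\ge\overline\mu$ and bounded frequencies. A subsequence converges weakly in $H^1_0$ to a function $u$ of mass $\mu\ge\overline\mu$. Comparing $u_n$ with multiples of any fixed function of mass $\mu$, we see that $u$ is an energy ground state for the power $\overline p$. No such ground state exists.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
We claim that, for suitable $p_0$ and $\delta_0$, the triple $(\Omega,p,\lambda)$ is regular for all $\lambda>-\lambda_1(\Omega)$. Otherwise there are non-regular triples $(\Omega_n,p_n,\lambda_n)$, with $\Omega_n$ in a fixed class $\KK_\Lambda$, such that either $p_n\to2$ or $\Omega_n\to B_1$. In the first case we may rescale and translate so that $r_{\Omega_n}=1$ and $B_1\subset\Omega_n$. By Blaschke's selection theorem we may assume that $\Omega_n$ and $p_n$ converge. Proposition \ref{prop:large} shows that $(p_n-2)\lambda_n$ is bounded above, and this contradicts Proposition \ref{prop:bdd}.

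Thus there is a unique action ground state $u_\lambda$ for each $\lambda>-\lambda_1(\Omega)$. By Lemma \ref{lem:reg}(ii), the function $\lambda\mapsto\|u_\lambda\|_2^2$ has positive derivative. By Lemma \ref{lem:EA}, every energy ground state is one of the $u_\lambda$, so there is at most one for each mass.

Finally, energy ground states exist for all $\mu\in(0,\mu_p^*)$. Their frequency diverges as $\mu\to\mu_p^*$, as shown in the previous proof. Hence $\lambda\mapsto\|u_\lambda\|_2^2$ maps $(-\lambda_1(\Omega),+\infty)$ onto $(0,\mu_p^*)$, and every $u_\lambda$ is an energy ground state.
\end{proof}

\end{document}
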